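\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Stability of kernel bundles of general linear series]{Butler's conjecture for Petri curves and stability of kernel bundles of general linear series on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the kernel bundle of a general linear series is stable on every Petri curve of genus $g\ge 3$, as conjectured by Bhosle, Brambila-Paz and Newstead. For an arbitrary curve of genus $g\ge 2$ and an arbitrary line bundle of degree at least $2g+1$, the same method determines exactly when a general subspace of sections, of any dimension, has a stable kernel bundle.
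\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge 2$, with canonical bundle $K$. A line bundle $L$ of degree $d$ and a subspace $V\subseteq H^0(L)$ of dimension $r+1$ which generates $L$ determine a vector bundle $M_{V,L}$ of rank $r$ and degree $-d$, through the exact sequence
\[
0\to M_{V,L}\to V\otimes\cO_X\to L\to 0 .
\]
This is the \emph{kernel bundle} of the linear series $(L,V)$. If $\varphi:X\to\PP^r$ is the associated morphism, then $\varphi^*T\PP^r\cong M_{V,L}^*\otimes L$. The stability of $M_{V,L}$ is therefore that of the restricted tangent bundle; see \cite{CLV} for a recent survey.

For a complete series, K. Paranjape and S. Ramanan \cite{PR} proved stability when $L=K$ and $X$ is not hyperelliptic, and L. Ein and R. Lazarsfeld \cite{EL} proved it on every curve when $d\ge 2g+1$. For a general series on a general curve, a conjecture of D. C. Butler \cite{Bu} predicts semistability. This was established by U. N. Bhosle, L. Brambila-Paz and P. E. Newstead \cite{BBN2}, and G. Farkas and E. Larson \cite{FL} obtained stability on a general curve of genus $g\ge3$ by degenerating the curve. A stronger statement, in which the generality of $X$ is replaced by an explicit condition, is formulated in \cite{BBN2}.

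\begin{conj*}
On every Petri curve of genus $g\ge 3$, the bundle $M_{V,L}$ is stable for a general choice of $(L,V)$.
\end{conj*}

This was known under additional numerical hypotheses, for instance when $r\le 4$ (see \cite{BBN1,BBN2}). In this article we prove the conjecture in full. For semistability, the line bundle need not be general.

\begin{thm*}{\bf\ref{petri}}
Let $X$ be a Petri curve of genus $g\ge3$, let $L$ be any globally generated line bundle of degree $d$, and let $V\subseteq H^0(L)$ be a general subspace of any dimension $r+1\ge 2$. Then $M_{V,L}$ is semistable. It is stable if $L$ is special, and also if $L$ is general in $\Pic^d(X)$.
\end{thm*}

Our argument keeps both $X$ and $L$ fixed, and so it also applies to curves that are not general in any sense. On such curves, E. Mistretta \cite{Mi} treated general subspaces of codimension $1\le c\le g$, under the assumption $d\ge 2g+2c$. We remove both restrictions on $c$ and give the answer throughout the range of the theorem of Ein and Lazarsfeld.

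\begin{thm*}{\bf\ref{main}}
Let $X$ be any curve of genus $g\ge 2$ and $L$ any line bundle of degree $d\ge 2g+1$. Let $V\subseteq H^0(L)$ be a general subspace of dimension $r+1\ge3$ and codimension $c$. Then $M_{V,L}$ fails to be stable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is hyperelliptic and $2mr\le d\le (m+1)(r-1)+g$ for some integer $m\ge1$;
\item[(b)] $X$ is not hyperelliptic, $3r\le d$, and $h^0(L\otimes T^{-1})>2c$ for some line bundle $T$ of degree $3$ with $h^0(T)=2$.
\end{enumerate}
It fails to be semistable if and only if (a) holds with $2mr<d$, or (b) holds with $3r<d$.
\end{thm*}

In particular, there is no exception on a curve of gonality at least $4$.

We finally consider the canonical bundle. E. Mistretta and L. Stoppino \cite[Proposition 6.7]{MS} proved that $M_{V,K}$ is semistable when $X$ has Clifford index at least $4$ and $V$ is general of codimension at most $2$. We show the following.

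\begin{thm*}{\bf\ref{canonical}}
If $X$ has Clifford index at least $2$, then $M_{V,K}$ is stable for a general subspace $V\subseteq H^0(K)$ of any dimension $r+1\ge2$.
\end{thm*}

As in \cite{Mi}, we count the parameters on which a destabilized subspace depends. The count is reduced to a statement about line bundles in two steps. In \S 3 we use the dual span construction of \cite{Bu} to compare a stable generated bundle with its determinant. In \S 4 we bound the tangent space of a Quot scheme by means of the same determinant. This yields a single inequality, from which the three theorems are deduced in \S\S 5--7. We make no claim about line bundles of degree at most $2g$, other than $K$, on curves that are not Petri.

\section{Kernel Bundles and Special Line Bundles}

This section fixes the terminology and lists the classical results that will be used.

\subsection{Kernel bundles}
A vector bundle $E$ has slope $\mu(E)=\deg E/\operatorname{rk}E$. It is \emph{stable} (resp.\ \emph{semistable}) if $\mu(F)<\mu(E)$ (resp.\ $\le$) for all subbundles $0\ne F\subsetneq E$. A line bundle $P$ is \emph{special} if $h^1(P)>0$.

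Fix a globally generated line bundle $L$ and an integer $r$ with $1\le r<h^0(L)$. Denote by $U\subset H^0(L)^{\oplus (r+1)}$ the dense open set of tuples of linearly independent sections without a common zero. For $\sigma\in U$ put
\[
M_\sigma=\ker\big(\sigma:\cO_X^{\oplus(r+1)}\to L\big).
\]
This is $M_{V,L}$ for the span $V$ of $\sigma$, and $H^0(M_\sigma)=0$. Stability and semistability are open conditions. Hence, if the general $M_\sigma$ is not stable (resp.\ not semistable), then no $M_\sigma$ is. For $r=1$ the bundle $M_\sigma$ is a line bundle, so we assume $r\ge2$ from now on.

\subsection{Classical results}
Apart from (F1) and (F3), the following statements can be found in \cite{ACGH}.

\begin{enumerate}
\item[(F1)] Let $E$ be globally generated of rank $n$. Then $n+1$ general sections generate $E$, and $n-1$ general sections give an exact sequence $0\to\cO_X^{\oplus(n-1)}\to E\to\det E\to0$ (see \cite{At}). Indeed, in both cases the sections drop rank at a given point only in codimension $2$.
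\item[(F2)] (Clifford.) If $P$ is a line bundle of degree $p\ge1$, then $h^1(P)\le\max\{0,g-\frac p2\}$. If $X$ is not hyperelliptic and $P\not\cong K$, then $h^1(P)\le\max\{0,g-\frac{p+1}2\}$. In particular, if $X$ is not hyperelliptic and $p\ge2$, then $h^1(P)\le g-2$.
\item[(F3)] (\cite[Theorem 2.1]{BGN}.) If $E$ is semistable, $\mu(E)\le 2g-2$ and $h^0(E)>0$, then $h^0(E)\le\operatorname{rk}E+\frac12\deg E$.
\item[(F4)] Let $\pi:X\to\PP^1$ be a double cover and $H=\pi^*\cO(1)$. The nontrivial, special, globally generated line bundles on $X$ are the $H^m$ with $1\le m\le g-1$. All their sections are pulled back from $\PP^1$.
\item[(F5)] A non-hyperelliptic curve of genus $g\ge4$ carries at most two line bundles $T$ of degree $3$ with $h^0(T)=2$.
\item[(F6)] (Castelnuovo.) If $X$ maps birationally onto a nondegenerate curve of degree $2t+1$ in $\PP^t$, then $g\le6$ when $t=2$, and $g\le t+3$ when $t\ge3$.
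\end{enumerate}

\begin{defn}
The curve $X$ is a \emph{Petri curve} if the multiplication map
\[
H^0(P)\otimes H^0(K\otimes P^{-1})\to H^0(K)
\]
is injective for every line bundle $P$ on $X$.
\end{defn}

On a Petri curve we have $h^0(P)h^1(P)\le g$ for all $P$. In particular, a Petri curve of genus $g\ge3$ is not hyperelliptic. We shall also use:

\begin{enumerate}
\item[(F7)] If $X$ is a Petri curve and $P$ has degree $p$, then the locus of line bundles of degree $p$ with at least $h^0(P)$ independent sections has dimension $g-h^0(P)h^1(P)$.
\end{enumerate}

\section{Stable Generated Bundles vs.\ Their Determinants}

A stable generated bundle of positive degree is the dual of the kernel bundle of a linear series on its determinant. This is the dual span construction (see \cite{Bu,BBN1}). We need two consequences of it.

\begin{lem}\label{span}
Let $A$ be a stable, globally generated bundle of rank $k$ and degree $a>0$, and put $N=\det A$. Then $A^*\cong M_{W,N}$ for a subspace $W\subseteq H^0(N)$ of dimension $k+1$ which generates $N$. Moreover:
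\begin{enumerate}
\item[(1)] $k+1\le h^0(A)\le h^0(N)\le a$;
\item[(2)] $H^1(A\otimes N)$ is dual to the kernel of the multiplication map $W\otimes H^0(K\otimes N^{-1})\to H^0(K)$. In particular it vanishes if $h^1(N)\le1$, or if $X$ is a Petri curve.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1), the surjections $u:\cO_X^{\oplus(k+1)}\to A$ form a dense open subset $\Omega$ of $H^0(A)^{\oplus(k+1)}$. The signed maximal minors of $u$ form a tuple $w(u)\in H^0(N)^{\oplus(k+1)}$, and the sequence
\[
0\to N^{-1}\xrightarrow{\ w(u)\ }\cO_X^{\oplus(k+1)}\xrightarrow{\ u\ }A\to0
\]
is exact. Since $A$ is stable of positive degree, $H^0(A^*)=0$. Dualizing the sequence, we see that the entries of $w(u)$ are linearly independent and that $A^*\cong M_{W,N}$ for their span $W$.

If $w(u)=w(u')$, then $u$ and $u'$ have the same kernel, so they differ by an automorphism of $A$. As $A$ is stable, this automorphism is a scalar $\lambda$, and comparing minors gives $\lambda^k=1$. Thus the morphism $w:\Omega\to H^0(N)^{\oplus(k+1)}$ has finite fibers, which proves $h^0(A)\le h^0(N)$. We have $h^0(A)\ge k+1$ because $A$ is generated and nontrivial, and $h^0(N)\le a$ because $a>0$ and $g>0$.

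Finally, by Serre duality $H^1(A\otimes N)^*\cong H^0(M_{W,N}\otimes K\otimes N^{-1})$, and this is the kernel in (2).
\end{proof}

\section{The Dimension Count}

In this section $X$ is arbitrary and $L$ is any globally generated line bundle, of degree $d$. For a subbundle $F\subset M_\sigma$ of rank $k$ and degree $-a$, with $1\le k<r$, we write
\begin{equation}\label{notation}
\begin{gathered}
A=F^*,\qquad N=\det A,\qquad B=L\otimes N^{-1},\\
q=r-k,\qquad b=\deg B=d-a,\qquad \delta=kb-qa=kd-ra .
\end{gathered}
\end{equation}
Then $\mu(F)\ge\mu(M_\sigma)$ if and only if $\delta\ge0$, and the slopes are equal exactly when $\delta=0$.

\begin{prop}\label{count}
Assume that the general $M_\sigma$ is not stable. Then, for all $\sigma$ in a dense subset of $U$, the bundle $M_\sigma$ has a stable subbundle $F$ of rank $1\le k<r$ such that $A$ is globally generated, $a>0$, $\delta\ge0$ and
\begin{equation}\label{key}
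kb+(k+1)h^1(L)\ \le\ q\,h^0(A)+h^1(A\otimes N)+h^1(B).
\end{equation}
If the general $M_\sigma$ is not semistable, one can moreover take $\delta>0$.
\end{prop}

\begin{proof}
For each $\sigma\in U$ choose, among the nonzero subbundles of $M_\sigma$ of maximal slope, a subbundle $F$ of minimal rank. It is stable and proper, and $\delta\geq 0$. If $M_\sigma$ is not semistable, then $\delta>0$. Since $F$ is a subbundle of a trivial bundle, its dual is globally generated. Hence $a\ge0$, and $a=0$ would make $F$ trivial, contradicting $H^0(M_\sigma)=0$. So $0<a\le kd/r$, and only finitely many pairs $(k,a)$ occur.

For such a pair, let $\mathcal Q$ be the open subscheme of the Quot scheme of $\cO_X^{\oplus(r+1)}$ which parameterizes stable subbundles $F$ of rank $k$ and degree $-a$. Consider the closed subset
\[
Z=\{(F,\sigma)\in\mathcal Q\times H^0(L)^{\oplus(r+1)}\ :\ \sigma|_F=0\}.
\]
For at least one of the pairs, some irreducible component $Z_0$ of $Z$ dominates $H^0(L)^{\oplus(r+1)}$. Let $(F,\sigma)\in Z_0$ with $\sigma\in U$, and put $G=\cO_X^{\oplus(r+1)}/F$. The tangent space of $\mathcal Q$ at $F$ is $\operatorname{Hom}(F,G)$, and the fiber of $Z$ over $F$ is $\operatorname{Hom}(G,L)$. Therefore
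\begin{equation}\label{dim}
(r+1)h^0(L)\le\dim Z_0\le h^0(A\otimes G)+h^0(G^*\otimes L).
\end{equation}

The bundle $G$ is globally generated, of rank $q+1$ and determinant $N$. By (F1) there is an exact sequence $0\to\cO_X^{\oplus q}\to G\to N\to0$. It gives
\[
h^0(A\otimes G)\le q\,h^0(A)+h^0(A\otimes N),\qquad h^0(G^*\otimes L)\le q\,h^0(L)+h^0(B).
\]
Substituting in \eqref{dim}, we find
\[
(k+1)h^0(L)\le q\,h^0(A)+h^0(A\otimes N)+h^0(B).
\]
Now $\chi(A\otimes N)=(k+1)a+k(1-g)$ and $\chi(B)=b+1-g$, so that $(k+1)\chi(L)-\chi(A\otimes N)-\chi(B)=kb$. This proves \eqref{key}.
\end{proof}

\begin{cor}\label{ineq}
For $F$ as in Proposition \ref{count} we have $b\ge2$ and
\begin{equation}\label{key2}
\delta+q\big(g-1-h^1(N)\big)+(k+1)h^1(L)\ \le\ h^1(A\otimes N)+h^1(B).
\end{equation}
If equality holds in \eqref{key2}, then $h^0(A)=h^0(N)$.
\end{cor}

\begin{proof}
By Lemma \ref{span} we have $a>k$, so $b\ge qa/k>1$. For the rest, insert $h^0(A)\le h^0(N)=a+1-g+h^1(N)$ in \eqref{key}.
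\end{proof}

\section{Kernel Bundles on Petri Curves}

On a Petri curve the term $h^1(A\otimes N)$ vanishes, and \eqref{key2} involves line bundles only.

\begin{thm}\label{petri}
Let $X$ be a Petri curve of genus $g\ge3$, let $L$ be any globally generated line bundle of degree $d$, and let $V\subseteq H^0(L)$ be a general subspace of any dimension $r+1\ge 2$. Then $M_{V,L}$ is semistable. It is stable if $L$ is special, and also if $L$ is general in $\Pic^d(X)$.
\end{thm}

\begin{proof}
Suppose that the general $M_\sigma$ is not stable, and take $F$ as in Proposition \ref{count}. It suffices to show that $\delta=0$, that $h^1(L)=0$, and that $L$ belongs to one of finitely many proper closed subsets of $\Pic^d(X)$ which depend only on $X$, $d$ and $r$.

Put
\[
s=h^0(N)-1\ge k,\qquad i=h^1(N),\qquad u=h^0(B),\qquad j=h^1(B).
\]
The Petri condition gives $(s+1)i\le g$ and $uj\le g$, so that $i\le g/2$. By Lemma \ref{span}(2), the inequality \eqref{key2} reads
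\begin{equation}\label{key3}
\delta+q(g-1-i)+(k+1)h^1(L)\le j .
\end{equation}

We first show that $q=1$. If $q\ge2$, then $q(g-1-i)\ge g-2\ge j$, by (F2). Equality must then hold throughout, which forces $q=2$, $\delta=0$ and $i=g/2$. Hence $s=k=1$, $a=g/2+1$ and $b=2a=g+2$. But then (F2) gives $j\le g/2-1<g-2$, a contradiction.

Thus $q=1$, and \eqref{key3} becomes
\begin{equation}\label{key4}
\delta+(k+1)h^1(L)\le i+j-(g-1)=i+u-b .
\end{equation}
On the other hand,
\begin{equation}\label{chain}
kb\ge a=s+g-i\ge s(i+1)\ge k(i+1).
\end{equation}
So $b\ge i+1$, and \eqref{key4} implies $u\ge1$. There are two cases.

\emph{Case $u=1$.} By \eqref{key4} we have $\delta=0$, $h^1(L)=0$ and $b=i+1$. All the inequalities in \eqref{chain} are then equalities, so $(s+1)i=g$. By (F7), $N$ belongs to a finite set. Since $B$ is effective, $L=N\otimes B$ belongs to a closed subset of dimension at most $b\le g/2+1<g$.

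\emph{Case $u\ge2$.} Now $j\le g/2$ as well, so the right-hand side of \eqref{key4} is at most $1$. Hence $h^1(L)=0$ and $\delta\le1$. If $\delta=1$, then $i=j=g/2$. This gives $s=k=1$, $u=2$ and $a=b$, whence $\delta=0$, which is absurd. So $\delta=0$. By (F7), the bundle $L=N\otimes B$ belongs to a closed subset of dimension at most
\[
\big(g-(s+1)i\big)+(g-uj)\le 2g-2(i+j)\le 2<g,
\]
because $i+j\ge g-1$ by \eqref{key4}.

In both cases the closed subset is determined by the integers $a$, $s$ and $u$, for which there are finitely many possibilities.
\end{proof}

The conjecture stated in the introduction follows.

\begin{cor}
Let $X$ be a Petri curve of genus $g\ge3$. For all $r\ge1$ and all $d$, the pairs $(L,V)$ with $M_{V,L}$ stable form a dense open subset of the variety of base point free linear series of dimension $r$ and degree $d$ on $X$.
\end{cor}

\begin{proof}
Only density needs proof. A pair with $L$ special is a limit of pairs with the same $L$ and with stable kernel bundle, by Theorem \ref{petri}. The pairs with $L$ nonspecial, if there are any, form an open subset of a Grassmann bundle over an open subset of $\Pic^d(X)$. By the same theorem, the general such pair has a stable kernel bundle.
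\end{proof}

\section{Kernel Bundles on Arbitrary Curves}

Throughout this section, $X$ is any curve of genus $g\ge2$ and $L$ is any line bundle of degree $d\ge2g+1$. Thus $h^1(L)=0$, and a subspace of dimension $r+1$ has codimension $c=d-g-r$. For a line bundle $P$, the space $H^0(M_{V,L}\otimes P)$ is the kernel of the multiplication map $V\otimes H^0(P)\to H^0(L\otimes P)$.

\subsection{Hyperelliptic and trigonal curves}
We begin with the line bundles that account for the exceptions. The exact sequence on $\PP^1$ in the next proof is a special case of a theorem of S. Mandal \cite[Theorem 22]{Ma}; we include a direct construction.

\begin{lem}\label{hyp}
Let $X$ be hyperelliptic, with $\pi$ and $H$ as in (F4), and let $m\ge1$.
\begin{enumerate}
\item[(1)] If $d\le(m+1)(r-1)+g$, then $H^0(M_\sigma\otimes H^m)\ne0$ for all $\sigma\in U$.
\item[(2)] If $d>(m+1)(r-1)+g$ and $m\le g-1$, then $H^0(M_\sigma\otimes H^m)=0$ for general $\sigma$.
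\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from
\[
h^0(M_\sigma\otimes H^m)\ge(r+1)(m+1)-(d+2m+1-g)=(m+1)(r-1)+g+1-d .
\]

For (2), write $\pi_*L=\cO(l_1)\oplus\cO(l_2)$. Its degree is $n=d-g-1$, and $l_1,l_2\ge0$ because $H^1(L\otimes H^{-1})=0$. By assumption we can write $n=n_1+\dots+n_{r-1}$ with every $n_\alpha\ge m+1$. We claim that there is an exact sequence on $\PP^1$ of the form
\begin{equation}\label{zig}
0\to\bigoplus_{\alpha=1}^{r-1}\cO(-n_\alpha)\to E\to\cO(l_1)\oplus\cO(l_2)\to0,\qquad E\cong\cO^{\oplus(r+1)}.
\end{equation}

An extension is given by linear functionals $\eta_{\alpha\beta}$ on the polynomials of degree at most $n_\alpha+l_\beta-2$. Choose a set $S\subset\CC$ of $n$ points and two partitions $S=\bigsqcup_\alpha S_\alpha=S'_1\sqcup S'_2$, with $|S_\alpha|=n_\alpha$ and $|S'_\beta|=l_\beta$. Let $\eta_{\alpha\beta}$ be the sum of the evaluations at the points of $S_\alpha\cap S'_\beta$. After twisting by $\cO(-1)$, Serre duality identifies the connecting homomorphism with the pairing
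\[
\big((f_\alpha),(f'_\beta)\big)\longmapsto\sum_{\alpha,\beta}\ \sum_{z\in S_\alpha\cap S'_\beta}f_\alpha(z)f'_\beta(z),\qquad\deg f_\alpha<n_\alpha,\quad\deg f'_\beta<l_\beta .
\]
By Lagrange interpolation this is the standard pairing on $\CC^S$, which is perfect. Hence $H^0(E(-1))=0$. As $\deg E=0$, the bundle $E$ is trivial, and the claim is proved.

The surjection in \eqref{zig} is a tuple of $r+1$ sections of $L$. Twisting by $\cO(m)$ and using (F4), we see that the resulting multiplication map $H^0(H^m)^{\oplus(r+1)}\to H^0(L\otimes H^m)$ is injective, since $m<n_\alpha$ for all $\alpha$. Injectivity is an open condition on the tuple.
\end{proof}

\begin{lem}\label{trig}
Let $T$ be a globally generated line bundle with $h^0(T)=2$. Then $H^0(M_{V,L}\otimes T)\ne0$ for general $V$ if and only if $h^0(L\otimes T^{-1})>2c$.
\end{lem}

\begin{proof}
By the base point free pencil trick,
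\[
H^0(M_{V,L}\otimes T)\cong\{t\in H^0(L\otimes T^{-1})\ :\ t\cdot H^0(T)\subseteq V\}.
\]
This space is cut out by $2c$ linear equations, so it is nonzero if $h^0(L\otimes T^{-1})>2c$. Conversely, for fixed $t\ne0$, the subspaces $V$ containing $t\cdot H^0(T)$ have codimension $2c$ in the Grassmannian. They can sweep out a dense subset only if $h^0(L\otimes T^{-1})-1\ge2c$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $X$ be any curve of genus $g\ge 2$ and $L$ any line bundle of degree $d\ge 2g+1$. Let $V\subseteq H^0(L)$ be a general subspace of dimension $r+1\ge3$ and codimension $c$. Then $M_{V,L}$ fails to be stable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is hyperelliptic and $2mr\le d\le (m+1)(r-1)+g$ for some integer $m\ge1$;
\item[(b)] $X$ is not hyperelliptic, $3r\le d$, and $h^0(L\otimes T^{-1})>2c$ for some line bundle $T$ of degree $3$ with $h^0(T)=2$.
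\end{enumerate}
It fails to be semistable if and only if (a) holds with $2mr<d$, or (b) holds with $3r<d$.
\end{thm}

\begin{proof}
In case (a), Lemma \ref{hyp} provides a subsheaf $H^{-m}\subset M_{V,L}$. In case (b), the bundle $T$ is generated since $X$ is not hyperelliptic, and Lemma \ref{trig} provides a subsheaf $T^{-1}\subset M_{V,L}$. Comparing their degrees with $\mu(M_{V,L})=-d/r$ gives the ``if'' part of both statements.

Conversely, suppose that the general $M_\sigma$ is not stable, and take $F$ as in Proposition \ref{count}. We show that (a) or (b) holds, with the strict inequality when $\delta>0$. The argument distinguishes finitely many cases, and we may assume that the same case occurs for a dense set of $\sigma$. Likewise, whenever $A$ is confined to a finite set of line bundles, we may assume that it is independent of $\sigma$. Then $H^0(M_\sigma\otimes A)\ne0$ for all $\sigma\in U$, by semicontinuity.

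\medskip
\emph{Step 1: $N$ is nonspecial.} By Lemma \ref{span}(2), Corollary \ref{ineq} and (F2),
\[
\delta+q(g-1)\le h^1(B)\le\max\{0,g-\tfrac b2\},\qquad b\ge2 .
\]
Hence $q=1$, $\delta=0$, $b=2$ and $h^0(B)=2$. So $X$ is hyperelliptic and $d=2r$, and (a) holds with $m=1$.

\medskip
\emph{Step 2: $N$ is special and $X$ is hyperelliptic.} By (F4), $N\cong H^m$ with $1\le m\le g-1$, and $A^*\cong M_{W,N}$ is pulled back from $\PP^1$. It is therefore a direct sum of line bundles. As it is stable, $k=1$ and $A\cong H^m$. Now $\delta=d-2mr$, and Lemma \ref{hyp}(2) shows that (a) holds.

\medskip
In the remaining steps $N$ is special and $X$ is not hyperelliptic. Then $g\ge3$, $a\le2g-2$ and $b\ge3$.

\medskip
\emph{Step 3: $h^1(N)=1$.} Again $h^1(A\otimes N)=0$, so \eqref{key2} and (F2) give $\delta+q(g-2)\le h^1(B)\le g-2$. Consequently
\[
q=1,\qquad\delta=0,\qquad h^1(B)=g-2,\qquad h^0(A)=h^0(N),
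\]
and in particular $a=kb$. By (F2), either $g=3$ and $B\cong K$, or $b=3$ and $h^0(B)=2$.

In the first case $a=4k\le4$. So $r=2$, $A\cong N\cong K$ and $L\cong K^2$. The curve $X$ is a plane quartic, and a nonzero element of $H^0(M_\sigma\otimes K)$ is a linear syzygy among three general ternary quadratic forms. These form a regular sequence, so there is no such syzygy.

In the second case $a=d-3\ge2g-2$, so $N\cong K$ and $3r=d=2g+1$. Then $g\equiv1\pmod 3$ and $c=(g+2)/3$. If $g>4$, then $h^0(L\otimes B^{-1})=g>2c$, and (b) holds with $T=B$. If $g=4$, then $A$ has rank $2$, degree $6$ and four independent sections. The kernel of $\bigwedge^2H^0(A)\to H^0(K)$ has dimension at least $2$, so it contains a nonzero decomposable vector. Thus $A$ has a line subbundle with two independent sections. Its degree is at least $3$, which contradicts the stability of $A$.

\medskip
\emph{Step 4: $h^1(N)\ge2$.} Put $x=d-2g\ge1$ and $e=a-2h^0(N)+2$. By (F2) we have $e\ge1$ and
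\begin{equation}\label{hb}
2h^1(B)\le\max\{0,a-x\}\le a-1 .
\end{equation}
Since $2h^0(A)\le a+2-e$ and $qa=kb-\delta$, the inequality \eqref{key} implies
\[
kb+\delta+q(e-2)\le 2h^1(A\otimes N)+2h^1(B).
\]
Apply (F3) to the stable bundle $A^*\otimes K\otimes N^{-1}$. It shows that either $h^1(A\otimes N)=0$ or
\[
2h^1(A\otimes N)\le k(2g-a)-a=k(b-x)-a .
\]
Using $\delta\ge0$ and $kb\ge qa$, we obtain accordingly
\begin{equation}\label{alt}
q(a+e-2)\le2h^1(B)\qquad\text{or}\qquad a+kx+q(e-2)\le2h^1(B).
\end{equation}
If $e\ge2$, both alternatives contradict \eqref{hb}. Hence $e=1$, that is, $a=2t+1$ with $t=h^0(N)-1\ge k$.

If $t=1$, then $k=1$, and $A=N$ has degree $3$ and two independent sections. Here $g=h^1(N)+2\ge4$, so by (F5) there are finitely many possibilities for $A$. As $\delta=d-3r$, Lemma \ref{trig} shows that (b) holds with $T=A$.

It remains to exclude $t\ge2$. In this case the degree of the morphism defined by $|N|$ divides $2t+1$ and is at most $(2t+1)/t<3$, so the morphism is birational. By (F6) we get $2g-a\le7$, and therefore $b\le x+7$. Moreover $2h^1(B)\le a-3$. This is clear if $B$ is nonspecial or $B\cong K$, since $a\ge5$. Otherwise (F2) gives $2h^1(B)\le a-x-1\le a-2$, and $a$ is odd.

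The first alternative in \eqref{alt} is now impossible, and the second gives $q\ge kx+3$. Then
\[
(kx+3)a\le qa\le kb\le k(x+7).
\]
As $a\ge5$ and $x\ge1$, this implies $4k+3a\le7k$. So $a\le k$, contradicting Lemma \ref{span}(1).
\end{proof}

\begin{cor}
Let $X$ be non-hyperelliptic and let $L$ be any line bundle of degree $d\ge\max\{2g+2,\,3g-8\}$. Then $M_{V,L}$ is stable for a general subspace $V\subseteq H^0(L)$ of any dimension at least $2$.
\end{cor}

\begin{proof}
For $d\ge2g+2$ and $\deg T=3$ we have $h^0(L\otimes T^{-1})=d-g-2$. Condition (b) then reads $3r\le d\le 2r+g-3$, which forces $d\le3g-9$.
\end{proof}

\begin{rem}
The bound $3g-8$ is sharp: on a trigonal curve of genus $g\ge11$, condition (b) holds for $r=g-3$ and $d=3g-9$. On a hyperelliptic curve, exceptions occur in arbitrarily large degree. For $g=2$, condition (a) reduces to $d=2r$, in agreement with the exception in \cite{FL}.
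\end{rem}

\section{The Case of the Canonical Bundle}

The term $(k+1)h^1(L)$ in \eqref{key} allows us to treat $L=K$ as well. On a curve of Clifford index at least $2$, every line bundle $P$ with $h^0(P)\ge2$ and $h^1(P)\ge2$ satisfies $h^0(P)\le\frac12\deg P$.

\begin{thm}\label{canonical}
If $X$ has Clifford index at least $2$, then $M_{V,K}$ is stable for a general subspace $V\subseteq H^0(K)$ of any dimension $r+1\ge2$.
\end{thm}

\begin{proof}
Suppose not, and take $F$ as in Proposition \ref{count}. Here $h^1(L)=1$, $B=K\otimes N^{-1}$ and $a=2g-2-b\le2g-4$.

We have $h^0(N)\le a/2$. If $h^1(N)\ge2$, this is the hypothesis. If $h^1(N)\le1$, it follows from $h^0(N)\le a+2-g$ and $a\le 2g-4$. Hence both $h^0(A)$ and $h^1(B)=h^0(N)$ are at most $a/2$. Since $a\le qa\le kb$, the inequality \eqref{key} gives
\[
h^0(A^*\otimes B)=h^1(A\otimes N)\ge k+1+\tfrac12(kb-a)>0 .
\]
But $A^*\otimes B$ is stable, of rank $k$, degree $kb-a$ and slope less than $2g-2$. This contradicts (F3).
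\end{proof}

\end{document}
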